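\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Qin}{Q^{\rm in}}
\newcommand{\cJ}{{\cal J}}
\begin{document}

\begin{center}
{\bf\Large Self-Consistent Propagation of a Gravitational Wave in a Magnetoactive Plasma above the Gravimagnetic Threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a short plane gravitational wave (GW) crossing a highly magnetized plasma, including back reaction and shock heating, at amplitudes for which Ignatyev's exact test-plasma solution is singular. To leading order in the inverse magnetization, the Einstein and magnetohydrodynamic (MHD) equations reduce to three balance laws. We prove that these have global bounded solutions. We then let the ratio of the magnetic to the GW energy density tend to zero. For a generic waveform, and a threshold that does not rise along the path, all admissible solutions converge to one solution given in closed form. Its damping decrement is zero. At a constant threshold the plasma returns all the energy it takes, and the final waveform is the Pitman transform of the incident one. A rising threshold is shown to produce true absorption.
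\end{abstract}

\section{Introduction}
In \cite{I1} Ignatyev solved the MHD equations exactly on a prescribed plane GW of amplitude $\beta(u)$. For a weak wave moving across a strong magnetic field $H$, his solution ends in a singularity when
\begin{equation}\label{thr}
2\alpha^2\beta=1,\qquad \alpha^2=\frac{H^2}{4\pi(\varepsilon+p)}\gg1 ,
\end{equation}
where $\varepsilon$ and $p$ are the energy density and pressure of the plasma ($G=c=1$). He called this singularity a gravimagnetic shock wave. From an energy balance model he inferred strong absorption of a wave of frequency $\omega$ and amplitude $\beta_0$ when
\begin{equation}\label{reg}
2\alpha^2\beta_0>1,\qquad \chi=H/\omega<\beta_0 .
\end{equation}
The self-consistent problem, with the calculation of the damping decrement, is the first open problem listed in \cite{I1}.

The exact solution was later extended to anisotropic plasma \cite{I3} and to combined polarization \cite{AI}, and the balance model was developed in \cite{I2}. A nonstationary equation for a test plasma was obtained in \cite{IC}. With back reaction, the linear theory is that of Gertsenshtein conversion \cite{G,Z} and its MHD version \cite{MK}. The closest nonlinear work is that of K\"allberg, Brodin and Bradley \cite{KBB}. They derived coupled equations for a GW and a smooth flow of cold plasma and analysed them to third order in the amplitude. Numerical solutions are given in \cite{ISV}. An amplitude expansion does not reach the threshold (\ref{thr}). Nor can smoothness be assumed there, since strong fast waves break and heat the plasma \cite{B}.

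Here we solve the self-consistent problem above the threshold, for $\chi\ll\beta_0$, with shocks allowed. Let $a$ be the strain in units of its threshold value, $a_0(u)$ the incident waveform, $m(u)=\max_{[0,u]}a_0$, and $\tau=\int H\,dl$ the integral of the field along the path. For a constant threshold the result is
\begin{equation}\label{main}
a(u,\tau)=a_0(u)-\bigl(m(u)-1\bigr)_+\bigl[1-\cos\min(\tau,\pi)\bigr],
\end{equation}
where $x_+=\max(x,0)$. Sections 2 and 3 derive the governing equations by a short-wave expansion with a stated ordering. Statements I--III below are theorems about those equations.

\section{The Einstein and MHD equations for transverse propagation}
We take the metric
\begin{equation}
ds^2=2e^{2\nu}du\,d\tau-L^2\bigl[e^{2\beta}(dx^2)^2+e^{-2\beta}(dx^3)^2\bigr]
\end{equation}
and the vector potential $\psi\,dx^3$ with $\psi_\tau>0>\psi_u$. All functions depend on both null coordinates. Subscripts $u,\tau$ denote derivatives, except on the velocity $v_i$ and the energy-momentum tensor $T_{ik}$. The plasma moves in the $(u,\tau)$ plane and has the barotropic equation of state used in \cite{I1}:
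\begin{equation}
p=k\varepsilon,\quad 0\le k<1;\qquad \theta=\frac{1-k}{1+k},\quad \gamma=\frac{\theta}{1+\theta}=\frac{1-k}{2}.
\end{equation}
The frozen-in condition is $v^i\partial_i\psi=0$. Together with $2v_uv_\tau=e^{2\nu}$ it gives
\[
J:=e^\beta\psi_\tau=LHv_\tau,\qquad K:=-e^\beta\psi_u=LHv_u .
\]
Put $D=4\pi L^2(\varepsilon+p)v_\tau^2=J^2/\alpha^2$, $S=\theta DK/J$ and $P=(1-\theta)DK/J$. Then
\[
4\pi L^2T_{\tau\tau}=J^2+D,\quad 4\pi L^2T_{uu}=K^2\Bigl(1+\frac D{J^2}\Bigr),\quad 4\pi L^2T_{u\tau}=S,
\]
and the pressures along $x^2$ and $x^3$ are $p\mp H^2/8\pi$.

The identity $\psi_{u\tau}=\psi_{\tau u}$ and the conservation laws
$\partial_k(\sqrt{-g}\,T^k_i)=\frac12\sqrt{-g}\,T^{kl}\partial_ig_{kl}$ read
\begin{align}
&J_u+K_\tau=\beta_uJ+\beta_\tau K,\label{e1}\\
&(J^2+D)_u+S_\tau=2\beta_\tau JK+2\nu_\tau S-2PL_\tau/L,\label{e2}\\
&(K^2+DK^2/J^2)_\tau+S_u=2\beta_uJK+2\nu_uS-2PL_u/L.\label{e3}
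\end{align}
The difference of the two transverse Einstein equations is $\Box\beta=-H^2$, that is,
\begin{equation}\label{e4}
(L\beta_u)_\tau=-JK/L-L_u\beta_\tau .
\end{equation}
We shall also use the constraint
\begin{equation}\label{e5}
L_{uu}-2\nu_uL_u+(\beta_u^2+4\pi T_{uu})L=0
\end{equation}
and its counterpart in $\tau$. The remaining Einstein equations propagate $L$ and $\nu$.

Equations (\ref{e1})--(\ref{e3}) hold across shocks as distributions. Physical shocks are selected by the second law,
\begin{equation}\label{e6}
\nabla_i\bigl(\varepsilon^{1/(1+k)}v^i\bigr)\ge0,
\end{equation}
which is an equality in smooth flow. For $k=0$ it says that a shock can only add heat to the rest energy.

\section{Equations for a short wave in a highly magnetized plasma}
\subsection{Choice of variables and expansion}
Let $u\in[0,U]$ be the phase of the wave, with the front at $u=0$. We fix $\tau\in[0,T]$ by requiring $J=L$ on the front. Then $d\tau=H\,dl$, where $dl=v_\tau d\tau$ is the path length measured in the undisturbed plasma. Normalize $L(0,0)=1$, let $\alpha_0=\alpha(0,0)$, and define $Q,A,\Delta$ by
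\begin{equation}
K=\delta Q,\qquad L\beta_u=\delta A,\qquad D=2\delta J\Delta,\qquad \delta=1/2\alpha_0^2 .
\end{equation}
A wave of the order of the threshold has amplitude $O(\delta)$. Writing $L_0(\tau)=L(0,\tau)$, we therefore adopt the following ordering: as $\delta\to0$, the quantities
\begin{equation}\label{ord}
Q,\ A,\ \Delta,\quad (J-L_0)/\delta,\ L_u/\delta,\ \nu_u/\delta,\quad L^{\pm1},\ L_\tau,\ \beta_\tau,\ \nu_\tau
\end{equation}
remain bounded. This allows relativistic plasma motion and a finite change of the background geometry along the path.

Subtract $2L_0$ times (\ref{e1}) from (\ref{e2}) and divide by $2\delta L_0$. Divide (\ref{e3}) by $2\delta^2$ and (\ref{e4}) by $\delta$. These operations are valid for discontinuous flows, and give
\begin{align*}
&Q_\tau-\Bigl[\frac{J\Delta}{L_0}+\frac{(J-L_0)^2}{2\delta L_0}\Bigr]_u-\frac{\delta\theta}{L_0}(\Delta Q)_\tau=A+O(\delta),\\
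&\Bigl[\frac{Q^2}2\Bigl(1+\frac{2\delta\Delta}J\Bigr)\Bigr]_\tau+\theta(\Delta Q)_u=AQ+O(\delta),\\
&A_\tau=-Q-L_u\beta_\tau/\delta+O(\delta).
\end{align*}
By (\ref{e5}) and (\ref{e4}), $L_{uu}=O(\delta^2)$ and $\beta_{u\tau}=O(\delta)$. Hence $-L_u\beta_\tau/\delta$ equals its value $g(\tau)$ on the front up to $O(\delta)$.

The $u$ component of the current density in (\ref{e6}) is $L^2\varepsilon^{1/(1+k)}v_\tau$. With relative error $O(\delta)$ it is a function of $\tau$ times $(\Delta Q)^{1/(1+k)}Q^{-1/2}=(\Delta Q^\gamma)^{1/(1+k)}$. The $\tau$ component is smaller by the factor $K/J=O(\delta)$.

Thus every almost everywhere limit of solutions obeying (\ref{ord}) satisfies
\begin{align}
&Q_\tau-\Delta_u=A,\qquad A_\tau=-Q+g(\tau),\label{r1}\\
&(Q^2/2)_\tau+F_u=AQ,\qquad F:=\theta\Delta Q,\label{r2}\\
&h:=\Delta Q^\gamma\ \mbox{ is nondecreasing in }u.\label{r3}
\end{align}
Here $A^2/2$ and $Q^2/2$ are the energy densities of the GW and of the magnetosonic wave. The flux $F$ is the energy carried by the plasma towards the rear of the pulse, including heat.

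\subsection{Initial and boundary conditions}
On the front and on the entrance surface we have
\begin{equation}\label{data}
\Delta(0,\tau)=b(\tau),\quad Q(0,\tau)=y(\tau),\quad A(u,0)=a_0'(u),\quad Q(u,0)=\Qin(u),
\end{equation}
where $a_0(0)=0$. Since $\omega=v^u=1/(2v_u)$, the data on the front are
\[
b=L_0\alpha_0^2/\alpha^2,\qquad y=L_0\alpha_0^2\chi .
\]
We take $b,y,g,\Qin$ Lipschitz, $b>0$, $y\ge0$, $\Qin\ge0$ and $a_0\in C^2$.

The function $a=\int_0^uA\,du$ is the strain $2\alpha_0^2L_0(\beta-\beta|_{u=0})$, so condition (\ref{thr}) is $a=b$. We call $b$ the {\em threshold}. It can be prescribed freely, because the constraint on the front only determines $\nu$ when $L_0'\ne0$. The same constraint shows that $L_0$ is concave in the affine parameter. Hence $b$ is nonincreasing whenever the front is initially nonexpanding and the magnetization is constant or increasing along the path.

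The undisturbed medium changes by $O(\chi)$ per unit phase. For a plasma that is undisturbed at the entrance, $y$, $g$ and $\Qin$ are therefore of order
\begin{equation}
\xi=\alpha_0^2\chi(0,0).
\end{equation}
The regime (\ref{reg}) with $\chi\ll\beta_0$ is the limit $\xi\to0$ at fixed $a_0$.

An {\em admissible solution} is a bounded measurable triple $(Q,A,\Delta)$ on $[0,U]\times[0,T]$ with $Q,\Delta\ge0$, which satisfies (\ref{r3}) and the integral form of (\ref{r1}), (\ref{r2}) with the data (\ref{data}). Densities and fluxes on coordinate lines are understood as weak traces. They agree with the pointwise values on almost every line.

Two known results are contained in these equations. In smooth flow (\ref{r1}) and (\ref{r2}) give $h_u=0$. For $k=0$ and a constant background one then recovers Eqs.~(39), (40) of \cite{KBB}. If the equation for $A$ is discarded and $b=1$, the stationary solution is
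\begin{equation}\label{stat}
\Delta=1-a_0,\qquad Q=y\,\Delta^{-1/\gamma}.
\end{equation}
This is the solution of \cite{I1} for a weak transverse wave. Since $H^2/H^2|_{u=0}=Q/y$, its singularity is $Q\to\infty$.

\section{Solution of the self-consistent equations}
\subsection{Absence of the singularity}
Let $y$ and $\Qin$ be positive. Divide $[0,U]$ into $n$ cells of length $s$. Put $Q_0=y(\tau)$, $\Delta_0=b(\tau)$, and consider for $1\le i\le n$ the ordinary differential equations
\begin{equation}\label{sch}
\dot Q_i=A_i+\frac{\Delta_i-\Delta_{i-1}}s,\quad \dot A_i=g-Q_i,\quad
\frac{\Delta_i}{\Delta_{i-1}}=1-\gamma+\gamma\frac{Q_{i-1}}{Q_i},
\end{equation}
with initial values $Q_i=\Qin(is)$, $A_i=a_0'(is)$. The last relation in (\ref{sch}) is chosen so that
\begin{equation}\label{sch2}
Q_i\dot Q_i+\frac{F_i-F_{i-1}}s=A_iQ_i,\qquad
\frac{h_i}{h_{i-1}}=\frac{(1-\gamma)Q_i+\gamma Q_{i-1}}{Q_i^{1-\gamma}Q_{i-1}^\gamma}\ge1 .
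\end{equation}
The first formula follows from $\theta(1-\gamma)=\gamma$. The inequality is that between the arithmetic and geometric means. We now derive bounds independent of $n$, valid as long as all $Q_i$ are positive.

The first equation of (\ref{sch}) can be written as
\[
\dot Q_i=A_i-\lambda_i(Q_i-Q_{i-1}),\qquad \lambda_i=\gamma\Delta_{i-1}/(sQ_i)>0 .
\]
Thus $Z=\max(\max_iQ_i,\max y)$ obeys $\dot Z\le\max_i|A_i|$, while $|\dot A_i|\le Z+|g|$. Gronwall's inequality bounds $Q_i$ and $|A_i|$ on $[0,T]$.

Let $V_Q=\sum_{i\ge1}|Q_i-Q_{i-1}|$ and $V_A=\sum_{i\ge2}|A_i-A_{i-1}|$. In the estimate of $\dot V_Q$ the terms $\lambda_i|Q_i-Q_{i-1}|$ telescope, as in Harten's lemma \cite{H}. We get
\[
\dot V_Q\le V_A+|A_1|+|\dot y|,\qquad \dot V_A\le V_Q ,
\]
so both variations are bounded.

For a lower bound, note that $h_i\ge h_*:=\min(by^\gamma)>0$. Choose $0<r_0<\min(\min y,\min\Qin)$ and $C_0>\sup|A_i|/h_*$, and define $r_i$ by $r_i^{-\gamma}=r_0^{-\gamma}+C_0is$. At a first moment when some $Q_i$ falls to $r_i$, we would have
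\[
\Delta_i-\Delta_{i-1}\ge h_{i-1}(Q_i^{-\gamma}-Q_{i-1}^{-\gamma})\ge h_*C_0s .
\]
This gives $\dot Q_i>0$, a contradiction. Hence $Q_i\ge(r_0^{-\gamma}+C_0U)^{-1/\gamma}$.

Finally, $|\ln(\Delta_i/\Delta_{i-1})|\le|\ln(Q_i/Q_{i-1})|$. So $\Delta_i$ is bounded above and away from zero and has bounded variation, and $s\sum|\dot Q_i|$ is bounded. In particular (\ref{sch}) is solvable on all of $[0,T]$.

The step functions $Q$ and $A$ have bounded variation in $(u,\tau)$, uniformly in $n$. Along a subsequence they converge almost everywhere, and $\Delta$ converges weakly-$*$. Since $F$ and $h$ are linear in $\Delta$, the conservative relations (\ref{sch}), (\ref{sch2}) pass to the limit. We have proved the following.

\medskip\noindent
{\bf I.} {\sl For any waveform, any threshold, any positive $y,\Qin$ and any $U,T$, the problem (\ref{r1})--(\ref{data}) has an admissible solution in which $Q$ and $\Delta$ are bounded above and away from zero. In this solution the magnetic field, the energy density and the Lorentz factor of the plasma stay finite, however far the wave exceeds the threshold.}

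\subsection{The solution in closed form}
From now on $a_0'$ has finitely many zeros and changes sign at each zero in $(0,U)$. Until the end of Section 5 the threshold $b$ is nonincreasing.

To each level $z>0$ of the strain we assign the angle
\begin{equation}
\varphi(z,\tau)=\min\bigl(\pi,\ \mbox{length of }\{\tau'\in[0,\tau]:b(\tau')<z\}\bigr).
\end{equation}
It starts to grow when the threshold falls below $z$, and it stops at $\pi$. Define
\begin{equation}\label{sol}
\bar a=a_0(u)-\int_0^{m(u)}\!\bigl(1-\cos\varphi(z,\tau)\bigr)dz,\qquad
\bar W=\int_0^{m(u)}\!\sin\varphi(z,\tau)\,dz ,
\end{equation}
and $\bar Q=\bar W_u$, $\bar A=\bar a_u$, $\bar\Delta=\bar W_\tau+b-\bar a$. Then
\begin{equation}\label{sol2}
(\bar Q,\bar A)=\begin{cases}a_0'\,\bigl(\sin\varphi(m,\tau),\,\cos\varphi(m,\tau)\bigr),& m'>0,\\ (0,a_0'),& m'=0.\end{cases}
\end{equation}

Among the levels $z<m$, those with $\varphi>0$ have total length $(m-b)_+$. Those with $\varphi=\pi$ have length $f$, where $f=0$ for $\tau<\pi$ and $f=(m-b(\tau-\pi))_+$ for $\tau>\pi$. A level contributes 1 to $\bar W_\tau+a_0-\bar a$ if $0<\varphi<\pi$, and 2 if $\varphi=\pi$. Therefore
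\begin{equation}\label{Db}
\bar\Delta=(b-m)_++(m-a_0)+f\ge0 .
\end{equation}
All three terms vanish where $\bar Q>0$, so $\bar F=\bar h=0$. From (\ref{sol2}) we also have $\bar A_\tau=-\bar Q$ and $\bar Q\bar Q_\tau=\bar A\bar Q$. Thus {\em (\ref{sol}) is an admissible solution for $y=g=\Qin=0$}, and
\begin{equation}\label{loc}
\bar Q^2+\bar A^2=a_0'^2 .
\end{equation}

\section{A study of the limit $\xi\to0$}
Take any sequence of admissible solutions with the same $a_0$ and $b$, for which $y,g,\Qin\to0$ uniformly. No bound uniform along the sequence is assumed, and the solutions may contain shocks of any strength. We shall prove that
\begin{equation}\label{conv}
\mathop{\rm ess\,sup}_{0\le\tau\le T}\int_0^{u}\bigl[(Q-\bar Q)^2+(A-\bar A)^2\bigr]du'\to0
\end{equation}
for $u=U$, by continuation in $u$. Below $o(1)$ refers to this sequence, and $M=\max|a_0'|$.

\subsection{Conservation laws}
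By (\ref{r1}), the function $W=\int_0^uQ\,du$ is Lipschitz and
\begin{equation}\label{W}
W_\tau=\Delta-b+a .
\end{equation}
Next, $\frac12(Q^2+A^2)_\tau+F_u=gA$. Since $F\ge0$ and $F(0,\tau)=\theta by\to0$, the total energy is bounded. Hence, uniformly in $u_1<u_2$ and $\tau$,
\begin{equation}\label{en}
\frac12\int_{u_1}^{u_2}(Q^2+A^2-a_0'^2)\,du+\int_0^\tau\bigl[F(u_2,\tau')-F(u_1,\tau')\bigr]d\tau'=o(1).
\end{equation}

If (\ref{conv}) holds for some $u$, then (\ref{loc}), (\ref{en}) and (\ref{W}) give
\begin{equation}\label{tr}
\int_0^TF(u,\tau)\,d\tau\to0,\qquad \int_0^\tau(\Delta-\bar\Delta)(u',\tau')\,d\tau'\to0,
\end{equation}
the latter uniformly in $u'\le u$ and $\tau\le T$.

Let $u_c$ be the supremum of the values of $u$ for which (\ref{conv}) holds. If $u_c>0$, then by (\ref{en}) and (\ref{tr}) the energy in $[u_c-d,u_c]$ is at most $M^2d/2+o(1)$ for every small $d$. Thus (\ref{conv}) and (\ref{tr}) hold at $u_c$ itself. They also hold if $u_c=0$.

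Suppose that $u_c<U$. At least one of the following cases occurs:
\begin{enumerate}
\item[(a)] $a_0$ decreases just after $u_c$;
\item[(b)] $a_0(u_c)<\max\bigl(m(u_c),b(T)\bigr)$;
\item[(c)] $a_0(u_c)=m(u_c)\ge b(T)$ and $a_0'(u_c)>0$.
\end{enumerate}
Indeed, if (a) and (b) fail, then $u_c>0$ and $u_c$ is not a local extremum of $a_0$, so $a_0'(u_c)>0$. In each case we extend (\ref{conv}) over an interval $I=[u_c,u_c+d]$, which contradicts the definition of $u_c$. Values at the left and right ends of $I$ carry the subscripts $-$ and $+$.

Cases (a) and (c) use the relative energy method of Dafermos and DiPerna \cite{D}. For a Lipschitz function $t(u)$ put
\[
\tilde\varphi=\min\bigl(\pi,(\tau-t(u))_+\bigr),\qquad (\tilde Q,\tilde A)=a_0'(\sin\tilde\varphi,\cos\tilde\varphi),
\]
and let $E=\frac12(Q-\tilde Q)^2+\frac12(A-\tilde A)^2$. From (\ref{r1}) and (\ref{r2}),
\begin{equation}\label{rel}
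E_\tau+(F+\tilde Q\Delta)_u=\tilde Q_u\Delta+Q\tilde A\,{\bf 1}_{\{\tilde\varphi=0\ {\rm or}\ \pi\}}+g(A-\tilde A).
\end{equation}
In case (a) take $\tilde\varphi\equiv0$, so that $(\tilde Q,\tilde A)=(\bar Q,\bar A)$ on $I$. As $Qa_0'\le0$, integration of (\ref{rel}) gives $\int_IE\,du\le\int_0^TF_-d\tau+o(1)\to0$. This settles case (a).

\subsection{Impossibility of a self-sustained shock}
In case (b) the strain may be rising, so the GW can do work on the plasma. We must exclude a shock that feeds on this work.

By (\ref{Db}) there are constants with $0<c_1\le\bar\Delta_-\le c_2$. For small $d$ we have $(\bar Q,\bar A)=(0,a_0')$ on $I$. Put
\[
e(\tau)=\int_IQ^2du,\qquad e_*=\max_{[0,T]}e,\qquad w=\int_{u_c}^uQ\,du\le\sqrt{de}.
\]
By (\ref{en}) and (\ref{tr}), eventually $\int_I(Q^2+A^2)du\le4M^2d$. Hence
\begin{align}
&e'=2F_--2F_++2\int_IAQ\,du,&&\int_I|A|Q\,du\le2M\sqrt{de},\label{b1}\\
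&w_\tau=\Delta-\Delta_-+\int_{u_c}^uA\,du,&&\int_I|A|\,du\le2Md.\label{b2}
\end{align}
Multiplying (\ref{r2}) by the Lipschitz function $2w$ gives an interaction identity of the kind used in \cite{GP}:
\[
(wQ^2)_\tau+(2wF)_u=(1+2\theta)\Delta Q^2-\Delta_-Q^2+Q^2\int_{u_c}^uA\,du+2wAQ .
\]
Integrate it over $I\times\cJ$, where $\cJ$ is a time interval of length $\ell$, and drop the nonnegative outgoing terms:
\begin{equation}\label{int}
\int_\cJ\Delta_-e\,d\tau\le e_*\sqrt{de_*}+6Md\,\ell e_*+3\int_\cJ\!\int_I\Delta Q^2du\,d\tau .
\end{equation}

Suppose that $e_*$ stays away from zero along a subsequence. Let $\cJ$ end at a point where $e=e_*$, and choose $\ell$ from
\[
\sqrt{de_*}=16Md\,\ell .
\]
Then $\ell$ also stays away from zero. During a time $\ell$ the last term in (\ref{b1}) changes $e$ by at most $e_*/4$, and $F_-$ changes it by $o(1)$. Since $e(0)\to0$, it follows that eventually
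\[
\cJ\subset[0,T],\qquad e\ge e_*/2\ \mbox{ on }\cJ,\qquad \int_\cJ F_+d\tau\le e_*/4 .
\]
From (\ref{b2}) and (\ref{tr}), for small $d$,
\[
\int_\cJ\Delta_+d\tau\le(c_2+18Md)\ell+o(1)\le2c_2\ell .
\]

We now use the second law. For almost every $d$, and for all members of the sequence, the traces at $u_c+d$ are pointwise values and $h\le h_+$ on $I$. We choose such a $d$. Since $h=\Delta^{1-\gamma}(F/\theta)^\gamma$, H\"older's inequality in $u$ and then in $\tau$ gives
\begin{align}
\int_\cJ\!\int_I\Delta Q^2&=\int_\cJ\!\int_IhQ^{2-\gamma}\le d^{\gamma/2}e_*^{1-\gamma/2}\int_\cJ h_+d\tau\nonumber\\
&\le d^{\gamma/2}e_*^{1-\gamma/2}(2c_2\ell)^{1-\gamma}\Bigl(\frac{e_*}{4\theta}\Bigr)^\gamma=C d^\gamma\ell e_* ,\label{hol}
\end{align}
where $C$ depends only on $M$, $c_2$ and $k$.

The left side of (\ref{int}) is at least $(c_1\ell-o(1))e_*/2$. Dividing by $\ell e_*$, we obtain
\[
c_1/2\le22Md+3Cd^\gamma ,
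\]
which is false for small $d$. Hence $e_*\to0$. Then also $A-a_0'=\int_0^\tau(g-Q)d\tau\to0$ in $L^2(I)$, uniformly in $\tau$. This settles case (b).

One consequence is needed below. Let $\Omega=\{(u,\tau):m(u)<b(\tau)\}$. If $(U_1,T_1)\in\Omega$, the continuation argument on $[0,U_1]\times[0,T_1]$ always falls under case (b). So (\ref{conv}) is already proved on every such rectangle. Thus {\em on compact subsets of $\Omega$ we have $Q\to0$ in $L^2$, and the second limit in (\ref{tr}) is uniform.}

\subsection{The region above the threshold}
In case (c) choose $d$ so that $a_0'>0$ on $I$; then $m=a_0$ there. For $u>u_c$ the solution (\ref{sol2}) has the form $(\tilde Q,\tilde A)$ with $t=t_0(u):=\inf\{\tau\ge0:b(\tau)<a_0(u)\}$. We compare instead with a rotation that starts slightly earlier, inside $\Omega$.

Extend $b$ by constants outside $[0,T]$. Fix $0<\kappa<1/2$, and then $0<\sigma\le\kappa$ with $\sigma(\kappa+{\rm Lip}\,b)<\kappa$. Define $t^*(u)$ and $t(u)$ by
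\begin{equation}\label{ts}
b(t^*)-\kappa(1+t^*)=a_0(u),\qquad t=\max(-\sigma,t^*).
\end{equation}
The function $t$ is Lipschitz, nonincreasing and less than $T$. As $\kappa\to0$ it tends to $t_0$, except at the countably many $u$ for which $b$ equals $a_0(u)$ on an interval. By dominated convergence, $(\tilde Q,\tilde A)\to(\bar Q,\bar A)$ in $L^2(I)$, uniformly in $\tau$.

Introduce the weight
\[
\rho=\frac{e^{-\Lambda(u-u_c)}}{\sin\min\bigl(\pi/2,\max(\sigma,\tilde\varphi)\bigr)},\qquad \Lambda=\max_I\frac{|a_0''|}{a_0'} .
\]
It is nonincreasing in $u$ and $\tau$, and $\rho\ge e^{-\Lambda d}$. The product $\rho\tilde Q$ has two factors. One is the nonincreasing function $e^{-\Lambda(u-u_c)}a_0'$. The other is a function of $\tilde\varphi$ that rises from 0 to 1 on $[0,\sigma]$ and does not increase afterwards. Since $\tilde\varphi_u\ge0$,
\[
0\le\rho\tilde Q\le M,\qquad (\rho\tilde Q)_u\le M\Theta_u,\qquad \Theta:=\frac{\sin\min(\tilde\varphi,\sigma)}{\sin\sigma}.
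\]
Multiply (\ref{rel}) by $\rho$ and integrate. Using $E,F,\Delta\ge0$, and $\tilde A<0$ where $\tilde\varphi=\pi$, we get for almost every $\tau$
\begin{align}
e^{-\Lambda d}\int_IE\,du\le{}&\int_I(\rho E)|_{\tau=0}\,du+\int_0^T\bigl[\rho(F+\tilde Q\Delta)\bigr]_-d\tau\nonumber\\
&+M\iint\Theta_u\Delta+M\iint_{\tilde\varphi=0}\rho Q+o(1).\label{fin}
\end{align}
We bound the upper limits of the four terms at fixed $\kappa$ and $\sigma$.

At $\tau=0$ we have $\tilde\varphi\le\sigma$. The first term is therefore at most $dM^2\sigma^2/(2\sin\sigma)+o(1)$.

By (\ref{tr}) the second term tends to $\int(\rho\tilde Q\bar\Delta)_-d\tau$, to which only $t<\tau<t+\pi$ contributes. In that range $(b-a_0)_+\le\kappa(1+T)$ by (\ref{ts}). Also $f=0$, since $\tau>\pi$ forces $t>0$ and then $b(\tau-\pi)\ge b(t)>a_0$. By (\ref{Db}) the limit is at most $MT(1+T)\kappa$.

The last two integrals extend over the set where $\tilde\varphi<\sigma$. There $t=t^*>-\sigma$ and $\tau<t+\sigma$, so
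\[
b(\tau)-a_0(u)\ge\kappa(1-\sigma)-\sigma\,{\rm Lip}\,b>0 .
\]
The closure of this set is a compact part of $\Omega$. Hence the fourth term tends to zero. In the third term $\Theta_u$ has bounded variation in $\tau$, uniformly in $u$, so in the limit $\Delta$ may be replaced by $\bar\Delta=b-a_0$. On the support of $\Theta_u$ we have $\tau\ge t$ and hence $\bar\Delta\le\kappa(1+T)$. As $\Theta_u\ge0$ and $\int_I\Theta_u\,du\le1$, this limit is also at most $MT(1+T)\kappa$.

The upper limit of the right side of (\ref{fin}) is thus $O(\kappa)$. Letting $\kappa\to0$ settles case (c). Therefore $u_c=U$, and with (\ref{loc}) and (\ref{en}) we obtain the main result.

\medskip\noindent
{\bf II.} {\sl Let $a_0'$ have finitely many zeros, with a change of sign at each interior zero, and let $b$ be nonincreasing. As $y,g,\Qin\to0$ uniformly, every sequence of admissible solutions of (\ref{r1})--(\ref{data}) converges to the solution (\ref{sol}). Precisely, $(Q,A)\to(\bar Q,\bar A)$ in $L^\infty(0,T;L^2(0,U))$, the waveform $a$ converges uniformly to $\bar a$, and $\sup_u\int_0^TF\,d\tau\to0$. The limit is the same for all $0\le k<1$. In particular, (\ref{sol}) is the only admissible solution with $y=g=\Qin=0$.}

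\section{Energy exchange and damping}
\subsection{Constant threshold}
By Statement II, the fraction of the GW energy left behind in the plasma tends to zero. In this sense {\em the damping decrement vanishes}. For $b\equiv1$ the solution (\ref{sol}) reduces to (\ref{main}), with
\[
\bar Q=\sin\min(\tau,\pi)\,\frac{d}{du}(m-1)_+ .
\]
Energy passes to the plasma only at phases where the incident strain exceeds both the threshold and all its earlier values.

At $\tau=\pi/2$ the waveform is $a_0-(m-1)_+$, the Skorokhod reflection \cite{S} of $a_0$ at the threshold. For $\tau\ge\pi$,
\begin{equation}
\bar a=a_0-2(m-1)_+,\qquad \bar Q=0,\qquad |\bar A|=|a_0'| .
\end{equation}
This is Pitman's transformation \cite{P}, taken at the level 1. The wave has regained all its energy and nowhere exceeds the threshold. After its highest crest it carries a permanent strain offset $-2(\max a_0-1)_+$.

As an example take $N$ periods of $a_0=\Upsilon\sin u$ with $\Upsilon>1$, and put $\vartheta=\arccos(1/\Upsilon)$. For $\tau\le\pi$ the share of the energy held by the plasma is
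\begin{equation}
\frac{\int\bar Q^2du}{\int a_0'^2du}=\frac{2\vartheta-\sin2\vartheta}{4\pi N}\,\sin^2\tau<\frac1{4N},
\end{equation}
compared with $\sin^2\tau$ for a magnetic field in vacuum \cite{Z}. After the first crest the wave oscillates with its original amplitude about a displaced mean. The damping to $\max|\beta|<1/2\alpha^2$ expected in \cite{I1,I2} does not occur.

The local energy balance postulated in \cite{I1} is confirmed by (\ref{loc}). What fails is the use of the stationary relations (\ref{stat}) in that balance. They omit the term $W_\tau$ of (\ref{W}), which is of leading order above the threshold.

\subsection{Rising threshold}
The monotonicity of $b$ cannot be dropped. Let $b=1$ on $[0,\tau_1]$ and $b>1$ on $(\tau_1,T]$, where $0<\tau_1<\min(\pi,T)$. Let $a_0$ first reach 1 at $u_*<U$, with $a_0'(u_*)>0$. Take a sequence of solutions as in Section 5, and suppose that $\int_0^TF(U,\tau)d\tau\to0$.

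Relations (\ref{W}) and (\ref{en}) do not require monotonicity of $b$. They show that $\int_0^T\Delta\,d\tau$ is bounded. Apply H\"older's inequality to $h=\Delta^{1-\gamma}(F/\theta)^\gamma$ and let $u\to U$. By (\ref{r3}) this gives $\int_0^T\mathop{\rm ess\,sup}_uh\,d\tau\to0$. As in (\ref{hol}), it follows that $\iint\Delta Q^2\to0$ and $\iint F\to0$. Averaging (\ref{en}) over $u_1$ close to $u_2$ now gives $\int_0^TF(u_2,\tau)d\tau\to0$ for every $u_2>0$.

Take $I=[u_*,u_*+d]$ and $\cJ=[\tau_1,\tau_1+\ell]$. Then (\ref{b1})--(\ref{int}) apply, and $e_*\le4M^2d$. Statement II on $[0,\tau_1]$ gives $e(\tau_1)\to\sin^2\tau_1\int_Ia_0'^2du$. By (\ref{b1}) there are $\ell,c_3>0$, independent of small $d$, such that eventually $e\ge c_3d$ on $\cJ$.

At $u=u_*$ we have $W\ge0$, $W(u_*,\tau_1)\to0$, and $a\le1+o(1)$ because $a_\tau=-W+u_*g$. Hence (\ref{W}) gives $\int_\cJ\Delta_-d\tau\ge\int_\cJ(b-1)d\tau-o(1)$. In the limit, (\ref{int}) becomes
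\[
c_3d\int_\cJ(b-1)\,d\tau\le(8+24\ell)M^3d^2 ,
\]
which is false for small $d$. The same argument applies to every subsequence, so we conclude:

\medskip\noindent
{\bf III.} {\sl If the threshold rises in this way while the plasma holds part of the wave energy, then $\liminf\int_0^TF(U,\tau)\,d\tau>0$. A finite fraction of the GW energy is left behind in the plasma.}

\section{Astrophysical consequences}
In ordinary units the path variable is
\begin{equation}
\tau=\frac{\sqrt G}{c^2}\int H\,dl\approx3\cdot10^{-7}\,\frac{H}{10^{12}\,{\rm G}}\;\frac{l}{10\,{\rm km}} .
\end{equation}
For every admissible solution, with any threshold and $\xi\lesssim1$, the equation $A_\tau=g-Q$ and the energy bound give $\|A-a_0'\|_{L^2}=O(\tau)$. Within the plane-wave model, a neutron star magnetosphere therefore leaves a GW practically unchanged. The reductions of amplitude by factors of 5 and 30 estimated in \cite{I1} are not attained. The complete cycle (\ref{main}) needs a path comparable with the curvature radius produced by the field itself, which is why the background was allowed to evolve in Section 3.

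The following questions remain open:
\begin{enumerate}
\item to construct solutions of the full equations (\ref{e1})--(\ref{e6}) that contain shocks and obey the ordering (\ref{ord});
\item to find the rate of convergence in Statement II, and hence the residual heating at small nonzero $\xi$;
\item to calculate the absorbed fraction in Statement III;
\item to include oblique propagation and the finite transverse size of the plasma.
\end{enumerate}

\end{document}
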